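\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[authoryear,square]{natbib}
\setcitestyle{aysep={},citesep={;}}
\usepackage{hyperref}
\let\cite\citep

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sC}{\mathsf C}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\SGV}{S_{\mathrm{GV}}}
\newcommand{\NGV}{N_{\mathrm{GV}}}
\newcommand{\ip}{\mathbin{\lrcorner}}
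\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cone}{cone}

\title{Geometric and Associative Deformations of Contraction Algebras\\ for Threefold Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bi, and for one curve Karmazyn--Pan, proved that the contraction algebra \(A\) of a smooth threefold flop deforms to exactly one semisimple algebra. We determine all deformations of \(A\). The deformation functor of \(A\) is isomorphic to that of the flop, and every algebra to which \(A\) deforms is Morita equivalent to a product of contraction algebras of smooth flops.

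We also allow the threefold to have Gorenstein terminal singularities. The centre of \(A\) is then still of dimension \(\sum_\beta n_\beta\), and it is a quotient of the Tjurina algebra. A deformation of \(A\) is geometric exactly when it is a symmetric algebra. The scheme of algebra laws is smooth at \(A\) exactly when the contraction embeds the singular subscheme of the threefold. The Gopakumar--Vafa algebra is always the unique semisimple deformation with the largest number of factors. It is the only semisimple deformation when the embedding condition holds, and also in type \(cA\).

The proof computes the Hochschild homology of \(A\) in degrees at most two from differential forms on the threefold.
\end{abstract}

\tableofcontents

\section{Introduction}

Deforming a threefold flop deforms its contraction algebra. For a smooth threefold, \cite[Theorem~1.2]{Bi} shows that an associative deformation with semisimple generic fibre has the same generic fibre as a general geometric one. We ask whether the associative families themselves come from geometry, whatever their generic fibres are. We also ask what remains true on a threefold with Gorenstein terminal singularities, which is the setting of \cite{DW}.

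Let \(f\colon X\to\Spec R\) be a projective flopping contraction of a complex threefold with at worst Gorenstein terminal singularities. We work near a point \(\fm\) whose fibre is a curve with components \((C_i)_{i\in J}\). Let \(\cP=\cO_X\oplus\bigoplus_{i\in J}\cP_i\) be the basic Van den Bergh generator, with projectors \(e_0\) and \(e_i\), and put
\[
 \Lambda=\End_X(\cP),\qquad A=\Lambda/\Lambda e_0\Lambda,\qquad d=\dim_\C A.
\]
Let \(B\) be a complete Noetherian local \(\C\)-algebra with residue field \(\C\). A \emph{deformation} of \(A\) over \(B\) is a finite free \(B\)-algebra \(\mathscr D\) with an identification \(\mathscr D\otimes_B\C=A\). It is \emph{geometric} if it is isomorphic, as a deformation, to the relative contraction algebra of a formal deformation of \(X\) over \(B\) (Subsection~\ref{sub:families}). It is \emph{symmetric} if it carries a trace \(\mathscr D\to B\) whose bilinear form is perfect. We say that \(A\) \emph{deforms to} a complex algebra \(A'\) if some deformation over \(\C[[t]]\) has geometric generic fibre \(A'\otimes\overline{\C((t))}\).

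\subsection*{All deformations in the smooth case}

A general surface section gives an ADE diagram \(\Delta\supseteq J\) and a classifying arc. For a restricted positive root \(\beta=(\beta_i)_{i\in J}\), let \(n_\beta\) be the order of contact of this arc with the curve divisor of class \(\beta\) (Subsection~\ref{sub:existence}). For smooth \(X\) it is the genus-zero Gopakumar--Vafa invariant. Put
\[
 \SGV=\prod_\beta\End_\C\Bigl(\bigoplus_{i\in J}\C^{\beta_i}\Bigr)^{\times n_\beta},
 \qquad \NGV=\sum_\beta n_\beta,
\]
where \(e_i\) acts as the projection onto \(\C^{\beta_i}\). Write \(T\) for the Tjurina algebra of \(R\) at \(\fm\).

\begin{theorem}[Associative deformations are geometric]\label{thm:smooth}
Suppose that \(X\) is smooth.
\begin{enumerate}
\item Passing to the contraction algebra is an isomorphism of deformation functors \(\Def_X\to\Def_A\). Every deformation of \(A\) over a complete Noetherian local base is geometric.
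\item Every algebra to which \(A\) deforms is Morita equivalent to a product of contraction algebras of smooth threefold flops over complete local rings.
\item \(\dim HH^1(A)=\dim HH^2(A)=\dim T-\NGV\).
\end{enumerate}
\end{theorem}

\subsection*{Flops of singular threefolds}

Let \(\Ass_d\) be the scheme of associative laws on a \(d\)-dimensional space with fixed identity. Let \(Y\subseteq\Ass_d\) be the reduced closure of the orbit of \(\SGV\). Give \(\Sing X\) the scheme structure of the Jacobian ideal, and put
\[
 \delta=\dim_\C\operatorname{coker}\bigl(R\longrightarrow H^0(\cO_{\Sing X})\bigr).
\]
Thus \(\delta=0\) exactly when \(f\) restricts to a closed embedding of \(\Sing X\). This holds if \(X\) is smooth or its only singularity is one node. It fails if the exceptional curve contains two singular points of \(X\).

\begin{theorem}[Gorenstein terminal flops]\label{thm:general}
For every \(f\) as above, the following hold.
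\begin{enumerate}
\item There is a finite free \(\C[u]\)-algebra with special fibre \(A\) that becomes \(\SGV\otimes\C[u^{\pm1}]\) after inverting \(u\), compatibly with the projectors. The centre \(Z(A)\) is a quotient algebra of \(T\), and \(\dim Z(A)=\dim HH_0(A)=\NGV\).
\item The variety \(Y\) is smooth at \(A\). For a deformation of \(A\), the following are equivalent: it is geometric; it is symmetric; its classifying map to \(\Ass_d\) factors through \(Y\).
\item We have
\[
 \dim T_A\Ass_d-\dim Y=\dim HH^2(A)-\dim HH^1(A)=\delta .
\]
The following are equivalent: \(\Ass_d\) is smooth at \(A\); every deformation of \(A\) is geometric; \(\delta=0\).
\item Let \(\mathscr D\) be a deformation of \(A\) over \(\C[[t]]\) with semisimple geometric generic fibre. That fibre has at most \(\NGV\) matrix factors, with equality exactly when \(\mathscr D\) is geometric. In that case its factors, and the ranks of any lifts of the \(e_i\), are those of \(\SGV\). Equality always holds if \(\delta=0\) or if \(\Delta\) has type \(A\).
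\end{enumerate}
\end{theorem}

Part~(iii) gives the exact range of validity of the unobstructedness conjectured in \cite[Conjecture~1.4(1)]{JS}. Part~(iv) recovers the numbers \(n_\beta\) from \(A\) and its projectors for every flop. One case is left open. When \(\delta>0\) and \(\Delta\) has type \(D\) or \(E\), we do not exclude a nonsymmetric deformation whose generic fibre is semisimple with fewer than \(\NGV\) factors.

\subsection*{Relation to earlier work}

For smooth \(X\), geometric families with semisimple generic fibre appear in \cite[Theorem~4.2]{HT} and \cite{Kawamata}. Uniqueness of the semisimple fibre is due to \cite{JS} in types \(A\) and \(D\), to \cite[Theorem~C]{KP} for one curve, and to \cite[Theorem~1.2]{Bi} for any number of curves. The last two papers also prove that \(\Ass_d\) is smooth at \(A\) and compute \(\dim Z(A)\). They compare the dimensions of a tangent space and an orbit, which does not identify the associative families. That it is unknown whether geometric and algebraic deformations coincide is noted in the introduction of \cite{SS}. The injectivity in Theorem~\ref{thm:smooth}(i) is a version in families of the Donovan--Wemyss conjecture, for which see \cite{HK,JKM}. Curve counts for partial resolutions of type \(cA\) are studied in \cite{Zhang}.

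The family in Theorem~\ref{thm:general}(i) is that of \cite[Section~5.1]{Bi}, and we build it from the universal presentations proved there. Our count of the centre is different and does not use the cocenters of preprojective algebras.

Several other ingredients are known. The complex \(\Gamma\) of Section~\ref{sec:hh} is the derived contraction algebra of \cite{Booth,HK}, and the symmetry of \(A\) is in \cite[Theorem~2.6]{August}. We rederive what we need of both, because we use the duality map itself. The description of the Tjurina algebra on the punctured spectrum is from \cite{Schlessinger}. For smooth \(X\), its relation to \(H^1(X,\Omega^p_X)\) and to curve counts is studied in \cite{Friedman,Namikawa,FL}. The link between cyclic cohomology and deformations with an invariant form goes back to \cite{PS}.

\subsection*{Outline of the proof}

Tilting expresses \(HH_*(\Lambda)\) through differential forms on \(X\). Killing \(e_0\) removes the forms that come from \(R\), and we find
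\[
 HH_0(A)\cong H^1(X,\Omega^1_X),\qquad HH_1(A)\cong H^1(X,\Omega^2_X),\qquad
 \sB\,HH_1(A)\cong H^1(X,\Omega^3_X),
\]
where \(\sB\) is the Connes operator. The last space has dimension \(\delta\). Its annihilator in \(HH^2(A)\) consists of the symmetric first-order deformations.

A first-order deformation of \(X\) acts on two-forms by contraction, and this action is visible in the induced deformation of \(A\). Away from the exceptional curve it is the action of \(T\) on its dual. This bounds the rank of the Kodaira--Spencer map from below, and the bound equals the dimension of the symmetric directions. The statements about families then follow because deformations of \(X\) are unobstructed.

\paragraph{Conventions and organization.}
We write \(D=\Hom_\C(-,\C)\), \(\Theta\) for tangent sheaves, and \(\Omega^p\) for K\"ahler forms over \(\C\). For an algebra \(L\) and a complex of bimodules \(N\), the Hochschild chain complex is \(\sC(L,N)\), with homology \(H_n(L,N)\). We abbreviate \(\sC(L,L)\) to \(\sC(L)\). Complexes of bimodules are indexed homologically. Standard facts on Hochschild homology are taken from \cite{Loday}.

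Section~\ref{sec:forms} treats differential forms, and Section~\ref{sec:hh} computes Hochschild homology. Section~\ref{sec:ks} determines the image of the Kodaira--Spencer map. Theorem~\ref{thm:general} is proved in Section~\ref{sec:laws}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}.

\section{Differential forms and the Tjurina algebra}\label{sec:forms}

The algebra \(A\) depends only on the completion at \(\fm\), so we may pass to an affine \'etale neighbourhood of that point. We arrange that \(R=Q/(F)\), where \(Q\) is a smooth four-dimensional \(\C\)-algebra with \(\Omega^1_Q\) free. We also arrange that \(U=\Spec R\setminus\{\fm\}\) is smooth, that \(f\) is an isomorphism over \(U\), and that \(\cP\) is defined on \(X\). Put \(C=X\setminus U\).

Both \(X\) and \(\Spec R\) have isolated hypersurface singularities \cite{Reid}. We have \(\omega_X\cong\cO_X\) and \(Rf_*\cO_X=\cO_{\Spec R}\), and quasi-coherent sheaves on \(X\) have no cohomology above degree one. The bundle \(\cP\) is tilting and globally generated, with ample determinant. For \(M=H^0(X,\cP)\) we have \(\Lambda=\End_R(M)\), and \(\Lambda\) is a maximal Cohen--Macaulay \(R\)-module \cite[Section~3.2]{VdB}.

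Put \(\sE=H^3_\fm(R)\). This is the injective hull of \(R/\fm\), and \(D\sE\cong\widehat R\). The groups \(H^q(U,\cO_U)\) are \(R,0,\sE\) for \(q=0,1,2\), and vanish for \(q>2\).

\begin{lemma}\label{lem:depth}
We have \(\Omega^1_R=H^0(X,\Omega^1_X)\) and \(\Omega^2_R\subseteq H^0(X,\Omega^2_X)\subseteq H^0(U,\Omega^2_U)\). The restriction \(H^1(X,\Omega^1_X)\to H^1(U,\Omega^1_U)\) is injective, and \(\Ext^2_X(\Omega^1_X,\cO_X)=0\).
\end{lemma}

\begin{proof}
At an isolated threefold hypersurface singularity, the partial derivatives of the equation generate an ideal of depth three. Their Koszul complex therefore gives free resolutions
\[
 0\to\cO\to\cO^4\to\Omega^1\to0,\qquad 0\to\cO\to\cO^4\to\cO^6\to\Omega^2\to0 .
\]
Hence \(\Omega^2\) is torsion-free, both on \(X\) and on \(\Spec R\). Also \(\Omega^1\) has depth at least two at \(\fm\) and at every point of \(C\), so its local cohomology there vanishes in degrees zero and one. This proves all assertions but the last. For the last, \(\mathcal Ext^2(\Omega^1_X,\cO_X)=0\), the sheaf \(\mathcal Ext^1(\Omega^1_X,\cO_X)\) has finite support, and \(H^2(X,\Theta_X)=0\).
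\end{proof}

Write \(T=R/\mathfrak j\), where \(\mathfrak j\) is the Jacobian ideal, and put
\[
 \sK=H^0(U,\Omega^2_U)/\Omega^2_R,\qquad
 \sK_f=H^0(X,\Omega^2_X)/\Omega^2_R\subseteq\sK,\qquad
 h=\dim H^1(X,\Omega^1_X).
\]
Let \(\theta\in H^1(U,\Theta_U)\) be the class of the conormal sequence \(0\to\cO_U\to\cO_U^4\to\Omega^1_U\to0\).

\begin{lemma}\label{lem:tjurina}
The \(T\)-module \(H^1(U,\Theta_U)\) is free on \(\theta\). Contraction with \(\theta\) gives isomorphisms
\[
 \sK\xrightarrow{\ \sim\ }H^1(U,\Omega^1_U)\cong\operatorname{Ann}_\sE(\mathfrak j)\cong DT .
\]
\end{lemma}

\begin{proof}
We use \(H^1(U,\cO_U)=0\) three times. The dual of the conormal sequence gives \(H^1(U,\Theta_U)=R/\mathfrak j\). The conormal sequence gives \(H^1(U,\Omega^1_U)=\ker(\sE\to\sE^4)\). Its exterior square is \(0\to\Omega^1_U\to\cO_U^6\to\Omega^2_U\to0\). The connecting map of this sequence is contraction with \(\pm\theta\), and it is surjective with kernel \(\Omega^2_R\).
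\end{proof}

First-order deformations of \(X\) are classified by the finite-dimensional space \(\mathbb T^1=\Ext^1_X(\Omega^1_X,\cO_X)\). For \(v\in\mathbb T^1\), write \(v|_U=g_v\theta\) with \(g_v\in T\). The elements \(g_v\) form an ideal \(\mathfrak c\subseteq T\).

\begin{lemma}\label{lem:colength}
We have \(\dim T/\mathfrak c=h\). If \(X\) is smooth, then \(\mathbb T^1\cong\mathfrak c\) and \(\sK_f=\sK\).
\end{lemma}

\begin{proof}
The local cohomology sequence and Lemma~\ref{lem:depth} identify \(T/\mathfrak c\) with \(\Ext^2_C(\Omega^1_X,\omega_X)\). By Grothendieck duality for \(f\) and local duality, this group is
\[
 H^2_\fm\RHom_R\bigl(R\Gamma(X,\Omega^1_X),R\bigr)\cong\Hom_R\bigl(H^1(X,\Omega^1_X),\sE\bigr),
\]
which has dimension \(h\). If \(X\) is smooth, then \(H^1_C\) vanishes on the vector bundles \(\Theta_X\) and \(\Omega^2_X\).
\end{proof}

\begin{lemma}\label{lem:three}
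The space \(H^1(X,\Omega^3_X)\) has dimension \(\delta\), and the de Rham differential maps \(H^1(X,\Omega^2_X)\) onto it.
\end{lemma}

\begin{proof}
The natural map \(\Omega^3_X\to\omega_X\cong\cO_X\) has kernel of finite support, and its image is the ideal sheaf of \(\Sing X\). Since \(H^1(X,\cO_X)=0\), the first assertion follows.

For the second, let \(\mathcal A^p\) be the sheaf of holomorphic K\"ahler \(p\)-forms on \(X^{\mathrm{an}}\), restricted topologically to the compact space \(C^{\mathrm{an}}\). For \(q\ge1\), the module \(H^q(X,\Omega^p_X)\) has finite length. Proper base change and relative GAGA therefore identify it with \(H^q(\mathcal A^p)\), compatibly with the differential.

Let \(\mathcal B^p\subseteq\mathcal Z^p\subseteq\mathcal A^p\) be the subsheaves of exact and closed forms. By the Poincar\'e lemma, \(\mathcal Z^2/\mathcal B^2\) and \(\mathcal A^3/\mathcal B^3\) have finite support. Since \(C^{\mathrm{an}}\) has real dimension two, \(H^2(\mathcal B^2)\) is a quotient of \(H^2(\mathcal A^1)=0\). Hence \(H^2(\mathcal Z^2)=0\), and both maps \(H^1(\mathcal A^2)\to H^1(\mathcal B^3)\to H^1(\mathcal A^3)\) are surjective.
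\end{proof}

\section{Hochschild homology of the contraction algebra}\label{sec:hh}

We compute first for \(\Lambda\), and then pass to \(A\) through the derived quotient by \(e_0\).

\begin{theorem}\label{thm:hh}
The algebra \(A\) is symmetric, and the following hold.
\begin{enumerate}
\item There are \(R\)-linear isomorphisms \(HH_n(A)\cong H^1(X,\Omega^{n+1}_X)\) for \(n=0,1\).
\item The map \(R\to Z(A)\) is surjective and factors through \(T\). Moreover \(\dim Z(A)=h\).
\item The image of \(\sB\colon HH_1(A)\to HH_2(A)\) has dimension \(\delta\) and codimension \(\dim\sK_f-h\).
\end{enumerate}
\end{theorem}

We shall twice use the change-of-rings formula for an algebra map \(\Lambda\to L\):
\begin{equation}\label{eq:rings}
 \sC(\Lambda,L)\simeq(L\otimes^{\mathbf L}_\Lambda L)\otimes^{\mathbf L}_{L^e}L .
\end{equation}

\subsection{The tilting algebra}

The next lemma is an explicit form of the comparison in \cite{Keller}. Put \(\cE=\mathcal End(\cP)\).

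\begin{lemma}\label{lem:tilting}
For \(n=0,1,2\) there are exact sequences of \(R\)-modules
\begin{equation}\label{eq:hkr}
 0\longrightarrow H^1(X,\Omega^{n+1}_X)\longrightarrow HH_n(\Lambda)\longrightarrow H^0(X,\Omega^n_X)\longrightarrow0 .
\end{equation}
On the left-hand terms, \(\sB\) acts as the de Rham differential up to sign. The corner \(R=e_0\Lambda e_0\) induces a map \(\Omega^n_R=HH_n(R)\to HH_n(\Lambda)\) that lifts the pullback of forms.
\end{lemma}

\begin{proof}
Let \(j\colon V\to X\) be an affine open subset. Applying the tilting equivalence to \(j_*j^*\cP\) gives \(\cE(V)\otimes^{\mathbf L}_\Lambda\cP\cong j_*j^*\cP\). The exact functor \(\Hom_V(j^*\cP,j^*-)\) turns this into \(\cE(V)\otimes^{\mathbf L}_\Lambda\cE(V)\cong\cE(V)\). By \eqref{eq:rings}, the map \(\sC(\Lambda,\cE(V))\to\sC(\cE(V))\) is a quasi-isomorphism. Since \(R\Gamma(X,\cE)=\Lambda\), we obtain a quasi-isomorphism
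\begin{equation}\label{eq:cech}
 \sC(\Lambda)\longrightarrow\check C\bigl(\sC(\cE)\bigr),
\end{equation}
where \(\check C\) is the total \v Cech complex of a finite affine cover. It is \(R\)-linear and commutes with \(\sB\).

The idempotent \(e_0\) is full in \(\cE(V)\), so the corner inclusion identifies \(HH_n(\cE(V))\) with \(HH_n(\cO(V))\), compatibly with \(\sB\). These groups form a quasi-coherent sheaf. The Hochschild--Kostant--Rosenberg map
\begin{equation}\label{eq:pi}
 a_0\otimes\cdots\otimes a_n\longmapsto\tfrac1{n!}\,a_0\,da_1\wedge\cdots\wedge da_n
\end{equation}
sends this sheaf onto \(\Omega^n_X\) and carries \(\sB\) to the de Rham differential. It is an isomorphism on the smooth locus, and everywhere for \(n\le1\). For \(n=2\) its kernel is the first Andr\'e--Quillen homology \cite[Section~4.5]{Loday}, which vanishes for a reduced hypersurface. The same holds for \(R\). For \(n=3\) the kernel has finite support and does not affect \(H^1\). The spectral sequence of \eqref{eq:cech} has only two columns, and gives \eqref{eq:hkr}.
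\end{proof}

\subsection{The derived quotient and its dual}

Let \(\check R\) be the \v Cech complex of \(\cO_U\) for a finite cover by principal open sets, and put \(\check\Lambda=\Lambda\otimes_R\check R\). Note that \(\Lambda e_0=M\) and \(e_0\Lambda=M^\vee=\Hom_R(M,R)\). Define complexes of \(\Lambda\)-bimodules
\[
 \sP=M\otimes^{\mathbf L}_RM^\vee,\qquad
 \Gamma=\cone(\sP\to\Lambda),\qquad
 \Gamma'=\cone(\sP\to\check\Lambda),
\]
where \(\sP\) is represented by the bar complex. Then \(H_0(\Gamma)=A\), and there is a natural map \(\Gamma\to\Gamma'\).

The complex of \((\Lambda,R)\)-bimodules \(M\otimes^{\mathbf L}_QR\) has homology \(M\) in degrees zero and one. It defines the operator
\[
 \chi\in\Ext^2_{\Lambda\otimes R}(M,M)
\]
of \cite{Eisenbud}. As \(M\) has projective dimension one over \(Q\), the image of \(\chi\) in \(\Ext^2_R(M,M)\) is the class of an exact sequence \(0\to M\to F_1\to F_0\to M\to0\) with each \(F_i\) projective over \(R\). Since \(\Ext^{>0}_R(M,R)=0\), multiplication by \(\chi\) gives isomorphisms of \(\Lambda\)-bimodules
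\begin{equation}\label{eq:periodic}
 A\cong\Ext^2_R(M,M),\qquad \Ext^i_R(M,M)\cong\Ext^{i+2}_R(M,M)\quad(i\ge1).
\end{equation}

\begin{lemma}\label{lem:dual}
We have \(D\Gamma'\simeq\RHom_R(M,\widehat M)[2]\), and \(H_i(\Gamma)=H_i(\Gamma')\) for \(i\ge-1\). Moreover \(H_1(\Gamma)=0\), and there are bimodule isomorphisms \(DA\cong A\chi\) and \(DH_2(\Gamma)\cong A\chi^2\), both isomorphic to \(A\).
\end{lemma}

\begin{proof}
Since \(M\) is locally free on \(U\), we have \(\check\Lambda\simeq M\otimes^{\mathbf L}_R\check R\otimes^{\mathbf L}_RM^\vee\). The cone of \(R\to\check R\) is \(\sE[-2]\), so
\[
 \Gamma'\simeq M\otimes^{\mathbf L}_R\sE\otimes^{\mathbf L}_RM^\vee[-2].
\]
Adjunction and \(D(\sE\otimes^{\mathbf L}_RM^\vee)=\RHom_R(M^\vee,\widehat R)=\widehat M\) give the formula for \(D\Gamma'\).

Because \(\Lambda\) is Cohen--Macaulay, the cone of \(\Gamma\to\Gamma'\) is \(H^3_\fm(\Lambda)[-2]\). Thus the homology of the two complexes agrees for \(i\ge-1\). Positive self-extensions of \(M\) have finite length, so in this range \(DH_i(\Gamma)\cong\Ext^{i+2}_R(M,M)\). Taking \(i=-1\) gives \(\Ext^1_R(M,M)=0\). The cases \(i=0,1,2\) now follow from \eqref{eq:periodic}.
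\end{proof}

\begin{lemma}\label{lem:quotient}
For \(n\le2\), the corner map \(\Omega^n_R\to HH_n(\Lambda)\) is injective with cokernel \(H_n(\Lambda,\Gamma)\). The quotient \(\Lambda\to A\) induces isomorphisms \(H_n(\Lambda,\Gamma)\cong HH_n(A)\) for \(n\le1\), and an exact sequence
\begin{equation}\label{eq:two}
 H_0(\Lambda,H_2(\Gamma))\xrightarrow{\ \iota\ }H_2(\Lambda,\Gamma)\longrightarrow HH_2(A)\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Since \(e_0\Lambda\otimes^{\mathbf L}_\Lambda\Lambda e_0=R\), we have \(H_n(\Lambda,\sP)=HH_n(R)\), and \(\sP\to\Lambda\) induces the corner map. This map is injective for \(n\le2\) by Lemmas~\ref{lem:depth} and~\ref{lem:tilting}. The long exact sequence of the cone gives the first assertion.

By Lemma~\ref{lem:dual}, the fibre of \(\Gamma\to A\) lies in degrees at least two, and its homology in degree two is \(H_2(\Gamma)\). This proves the other assertions with \(H_n(\Lambda,A)\) in place of \(HH_n(A)\). Since \(Ae_0=0\), we have \(A\otimes^{\mathbf L}_\Lambda\sP=0\) and so \(A\otimes^{\mathbf L}_\Lambda\Gamma=A\). The same bound on the fibre then gives \(\Tor^\Lambda_1(A,A)=\Tor^\Lambda_2(A,A)=0\). By \eqref{eq:rings}, \(H_n(\Lambda,A)=HH_n(A)\) for \(n\le2\).
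\end{proof}

\subsection{Completion of the computation}

\begin{proof}[Proof of Theorem~\ref{thm:hh}]
Symmetry is part of Lemma~\ref{lem:dual}.

\emph{(i).} For \(n\le1\) we have \(\Omega^n_R=H^0(X,\Omega^n_X)\), so the corner map splits \eqref{eq:hkr}. By Lemma~\ref{lem:quotient}, the composite \(H^1(X,\Omega^{n+1}_X)\to HH_n(\Lambda)\to HH_n(A)\) is an isomorphism.

\emph{(ii).} Part (i) and Lemmas~\ref{lem:depth} and~\ref{lem:tjurina} embed \(HH_0(A)\) in \(DT\). By symmetry \(Z(A)\cong DHH_0(A)\), so \(Z(A)\) is a cyclic \(T\)-module of dimension \(h\). The ideal \(\fm\) acts nilpotently, so \(1\notin\fm Z(A)\). Hence \(1\) is a generator.

\emph{(iii).} Put \(W=H_2(\Lambda,\Gamma)\). Lemmas~\ref{lem:tilting} and~\ref{lem:quotient} give an exact sequence
\[
 0\longrightarrow H^1(X,\Omega^3_X)\longrightarrow W\longrightarrow\sK_f\longrightarrow0 .
\]
Let \(\rho\colon W\to H_2(\Lambda,\Gamma')\) be the natural map. We claim that \(\rho\) kills \(H^1(X,\Omega^3_X)\) and that \(\rho\iota\) is injective.

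The group \(H_2(\Lambda,\check\Lambda)\) is filtered by subquotients of the groups \(H^q(U,\Omega^{q+2}_U)\). These vanish for \(q\ge1\), because \(\Omega^3_U\cong\cO_U\) and \(H^1(U,\cO_U)=0\). So \(H_2(\Lambda,\check\Lambda)\) embeds in \(H^0(U,\Omega^2_U)\). A class in \(H^1(X,\Omega^3_X)\subseteq HH_2(\Lambda)\) has zero associated two-form. It therefore dies in \(H_2(\Lambda,\check\Lambda)\), and hence in \(H_2(\Lambda,\Gamma')\).

The map \(\rho\iota\) is induced by the inclusion \(\Gamma'\to\sC(\Lambda,\Gamma')\) of the zero-chains. The dual of this inclusion is the forgetful map \(\RHom_{\Lambda^e}(\Lambda,D\Gamma')\to D\Gamma'\). By Lemma~\ref{lem:dual}, in the relevant degree it is
\[
 \Ext^4_{\Lambda\otimes R}(M,\widehat M)\longrightarrow\Ext^4_R(M,\widehat M)=A\chi^2 .
\]
The dual of \(H_0(\Lambda,H_2(\Gamma))\) is the subspace \(Z(A)\chi^2\). By (ii), every element of this subspace has the form \(r\chi^2\) with \(r\in R\). Such a class is defined over \(\Lambda\otimes R\). Thus the dual of \(\rho\iota\) is surjective, which proves the claim.

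By \eqref{eq:two}, the kernel of the surjection \(W\to HH_2(A)\) therefore has dimension \(h\) and meets \(H^1(X,\Omega^3_X)\) trivially. So \(H^1(X,\Omega^3_X)\) embeds in \(HH_2(A)\) with codimension \(\dim\sK_f-h\). By (i) and Lemmas~\ref{lem:tilting} and~\ref{lem:three}, its image is \(\sB\,HH_1(A)\) and has dimension \(\delta\).
\end{proof}

\section{Geometric families and the Kodaira--Spencer map}\label{sec:ks}

We show that geometric families are flat and symmetric, and that to first order they account for all symmetric deformations.

\subsection{Flatness and traces}\label{sub:families}

Let \(X_B\) be a flat deformation of \(X\) over an Artinian local algebra \(B\). Since \(\Ext^{>0}_X(\cP,\cP)=0\), the bundle \(\cN=\bigoplus_i\cP_i\) has a lift \(\cN_B\), unique up to isomorphism, and \(\cP_B=\cO\oplus\cN_B\) is tilting. The algebras \(R_B=H^0(\cO_{X_B})\) and \(\Lambda_B=\End(\cP_B)\) are flat over \(B\), with reductions \(R\) and \(\Lambda\). The relative contraction algebra is \(A_B=\Lambda_B/\Lambda_Be_0\Lambda_B\), and its formation commutes with base change. For a formal deformation over a complete base, we take the inverse limit over the Artinian quotients.

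\begin{proposition}\label{prop:flat}
The \(B\)-modules \(A_B\) and \(HH_0(A_B)\) are free of ranks \(d\) and \(h\). In particular every trace of \(A\) lifts to \(A_B\), and \(A_B\) is symmetric.
\end{proposition}

\begin{proof}
We may assume that \(B\) is Artinian. Form \(\Gamma_B\) with the bar complex over \(B\). It is a complex of flat \(B\)-modules in nonnegative degrees, with \(H_0(\Gamma_B)=A_B\) and reduction \(\Gamma\). Hence \(\Tor_1^B(A_B,\C)\) is a quotient of \(H_1(\Gamma)=0\), and \(A_B\) is free.

The proof of Lemma~\ref{lem:tilting} for \(n=0\) applies over \(B\), because all the algebras in it are \(B\)-flat. The resulting sequence is split by \(R_B\). Since \(ae_0b\equiv e_0bae_0\) modulo commutators,
\[
 HH_0(A_B)=HH_0(\Lambda_B)/R_B\cong H^1(\Omega^1_{X_B/B}).
\]
The sheaf \(\Omega^1_{X_B/B}\) is \(B\)-flat, being locally the cokernel of a map \(\cO\to\cO^4\) with injective reduction. Its cohomology is therefore computed by a two-term complex of flat \(B\)-modules. It follows that \(\Tor_1^B(H^1(\Omega^1_{X_B/B}),\C)\) is the cokernel of \(H^0(\Omega^1_{X_B/B})\to H^0(\Omega^1_X)\). By Lemma~\ref{lem:depth}, the target is spanned by forms \(r\,dr'\) with \(r,r'\in R\), and these lift. So \(HH_0(A_B)\) is free. Traces are linear forms on this module, so they lift, and a lift of a perfect trace is perfect.
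\end{proof}

By Lemma~\ref{lem:depth}, deformations of \(X\) are unobstructed. So \(X\) has a semiuniversal formal deformation over a power series ring \(B_X\) with tangent space \(\mathbb T^1\). Let \(\mathscr A\) be its relative contraction algebra, and let
\[
 \kappa\colon\mathbb T^1\longrightarrow HH^2(A)
\]
be the Kodaira--Spencer map of \(\mathscr A\).

\subsection{The image of the Kodaira--Spencer map}

\begin{theorem}\label{thm:ks}
Let \(\tau\) be a symmetrizing trace of \(A\). The image of \(\kappa\) consists exactly of the classes of first-order deformations to which \(\tau\) lifts as a trace. It has dimension \(\dim\sK_f-h\) and codimension \(\delta\).
\end{theorem}

The main step is the following infinitesimal Torelli statement.

\begin{lemma}\label{lem:torelli}
If \(\kappa(v)=0\), then \(g_v\sK_f=0\).
\end{lemma}

\begin{proof}
Let \(\widetilde L\) be a flat algebra over \(\C[\varepsilon]/(\varepsilon^2)\) with reduction \(L\). Taking Hochschild chains over \(\C\), define \(\mathsf N(\widetilde L)\) by the exact sequence
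\begin{equation}\label{eq:ses}
 0\longrightarrow\mathsf N(\widetilde L)\longrightarrow\sC(\widetilde L,L)\longrightarrow\sC(L)\longrightarrow0 .
\end{equation}
The kernel is zero in degree zero and is \(L\otimes\varepsilon L\) in degree one. Its boundaries in degree one are spanned by the elements \(ay\otimes\varepsilon x-a\otimes\varepsilon yx\) and \(ya\otimes\varepsilon x-a\otimes\varepsilon xy\). Thus \(H_1\mathsf N(\widetilde L)=HH_0(L)\), and \eqref{eq:ses} has a natural connecting map \(\partial_L\colon HH_2(L)\to HH_0(L)\). If the deformation is trivial, then \eqref{eq:ses} splits and \(\partial_L=0\).

Write a tilde for the objects deformed along \(v\), and put \(\widetilde\Omega^n=\Omega^n_{\widetilde U}\otimes\cO_U\). There are exact sequences
\begin{equation}\label{eq:forms}
 0\longrightarrow d\varepsilon\wedge\Omega^{n-1}_U\longrightarrow\widetilde\Omega^n\longrightarrow\Omega^n_U\longrightarrow0 .
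\end{equation}
For \(n=1\) the extension class is \(v|_U\). For \(n=2\) the connecting map is therefore contraction with \(\pm v|_U\). For a finite affine cover of \(U\), consider the chain maps
\[
 \sC(\widetilde\Lambda,\Lambda)\longrightarrow
 \check C\bigl(\sC(\widetilde\cE,\cE)\bigr)\longleftarrow
 \check C\bigl(\sC(\widetilde\cO,\cO)\bigr)\longrightarrow
 \check C(\widetilde\Omega^2)[2].
\]
They are given by restriction, the corner inclusion, and formula \eqref{eq:pi} on chains of degree two. The last map is zero on chains of other degrees. Each is compatible with the sequences \eqref{eq:ses} and \eqref{eq:forms}. By Morita invariance the corner inclusion is a quasi-isomorphism on the middle and right-hand terms of \eqref{eq:ses}, and hence on the kernels. We obtain a map \(\gamma\colon HH_0(\Lambda)\to H^1(U,\Omega^1_U)\) such that
\[
 \gamma(\partial_\Lambda x)=\pm\,v|_U\ip\eta_x\qquad(x\in HH_2(\Lambda)),
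\]
where \(\eta_x\in H^0(X,\Omega^2_X)\) is the form attached to \(x\) by \eqref{eq:hkr}. The class of \(r\in R\) in \(H_1\mathsf N(\widetilde\Lambda)\) is represented by \(re_0\otimes\varepsilon e_0\). This corresponds to the \v Cech zero-cochain \(r\otimes\varepsilon\), which has Hochschild degree one. So \(\gamma\) kills the image of \(R\).

Suppose that \(\kappa(v)=0\). Then \(\partial_A=0\). By naturality, \(\partial_\Lambda\) takes values in the kernel of \(HH_0(\Lambda)\to HH_0(A)\), which is the image of \(R\). Hence \(g_v\theta\ip\eta_x=0\) for every \(x\). By Lemma~\ref{lem:tilting}, every two-form on \(X\) is some \(\eta_x\). Lemma~\ref{lem:tjurina} now gives \(g_v\sK_f=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
The trace gives a perfect pairing between \(HH^2(A)\) and \(HH_2(A)\), by \(\langle\phi,a_0\otimes a_1\otimes a_2\rangle=\tau(a_0\phi(a_1,a_2))\). Let \(\phi\) be a normalized cocycle. The trace lifts along \(\phi\) exactly when there is a linear form \(\tau'\) with
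\[
 \tau\bigl(\phi(a,b)-\phi(b,a)\bigr)+\tau'(ab-ba)=0\qquad(a,b\in A).
\]
Such a form exists exactly when \(\sum_k\tau(\phi(a_k,b_k)-\phi(b_k,a_k))=0\) for every one-cycle \(\sum_ka_k\otimes b_k\). On normalized chains, \(\sB(a\otimes b)=1\otimes a\otimes b-1\otimes b\otimes a\). So the classes along which \(\tau\) lifts form the annihilator of \(\sB\,HH_1(A)\). By Theorem~\ref{thm:hh}(iii), this subspace has dimension \(\dim\sK_f-h\) and codimension \(\delta\). By Proposition~\ref{prop:flat}, it contains the image of \(\kappa\).

Let \(\mathfrak a\subseteq T\) be the annihilator of \(\sK_f\). Since \(\sK_f\) is a submodule of \(DT\), we have \(\dim T/\mathfrak a=\dim\sK_f\). By Lemma~\ref{lem:torelli}, the map \(\mathbb T^1\to T/\mathfrak a\), \(v\mapsto g_v\), vanishes on \(\ker\kappa\). Lemma~\ref{lem:colength} then gives
\[
 \operatorname{rank}\kappa\ge\dim(\mathfrak c+\mathfrak a)/\mathfrak a
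 \ge\dim T/\mathfrak a-\dim T/\mathfrak c=\dim\sK_f-h .\qedhere
\]
\end{proof}

\section{Semisimple generic fibres and the scheme of algebra laws}\label{sec:laws}

We first produce one semisimple deformation. We then apply Theorem~\ref{thm:ks} to the scheme of algebras equipped with a trace.

\subsection{A family with semisimple generic fibre}\label{sub:existence}

Choose a general \(w\in\fm\). The surface \(w=0\) in \(X\) is a crepant partial resolution of a Du Val singularity, whether or not \(X\) is smooth \cite[(1.14)]{Reid}. Let \(\Delta\supseteq J\) be its diagram, \(\mathfrak h\) its Cartan space, and \(R_J\) the completed local ring of \(\mathfrak h/W_{\Delta\setminus J}\) at the origin. The simultaneous partial resolution over \(R_J\) is the semiuniversal deformation of this surface \cite{Pinkham,KM}. Hence the completion of \(f\) is its pullback along an arc \(\lambda(w)\).

Let \(P_\beta\in R_J\) be the product of the positive roots with restriction \(\beta\ne0\) to \(J\). We define \(n_\beta=\operatorname{ord}_wP_\beta(\lambda(w))\). We use the following results of \cite{Bi} on the universal contraction quotient \(C_J\). They concern the universal family only, and involve no smoothness hypothesis on a threefold.
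\begin{enumerate}[label=\textup{(U\arabic*)}]
\item The universal generator pulls back to a tilting generator along every formal classifying map. Its endomorphism algebra and its contraction quotient commute with this pullback. The closed fibre of \(C_J\) is \(e_J\Pi e_J\), where \(\Pi\) is the preprojective algebra of \(\Delta\) and \(e_J=\sum_{i\in J}e_i\) (Proposition~4.10 there).
\item The \(P_\beta\) are distinct primes. The module \(C_J\) is the cokernel of a square matrix whose determinant is a unit times \(\prod_\beta P_\beta^{(\sum_i\beta_i)^2}\), and it is killed by \(\prod_\beta P_\beta\) (Lemma~4.9, Theorem~4.13 and Proposition~4.14).
\item At a geometric point where exactly one positive root vanishes, with restriction \(\beta\ne0\), the fibre of \(C_J\) is \(\End(\bigoplus_i k^{\beta_i})\) with its standard projectors. Here \(k\) is the field of the point (Lemma~4.12).
\item Suppose that all \(n_\beta\) are finite, and let \(c\) be a general constant vector. Each \(P_\beta(\lambda(w)+sc)\) is a unit times a distinguished polynomial in \(w\) of degree \(n_\beta\). Over \(\C((s))\) these polynomials are separable and pairwise coprime, and exactly one positive root vanishes at each of their zeros (Lemma~5.2).
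\end{enumerate}

\begin{proposition}\label{prop:existence}
There is a symmetric deformation \(\mathscr B\) of \(A\) over \(\C[[s]]\) whose geometric generic fibre has the factors and projector ranks of \(\SGV\). Moreover \(h=\NGV\).
\end{proposition}

\begin{proof}
The generator pulled back along \(\lambda\) is basic modulo \(w\), and \(w\) lies in the radical of its endomorphism algebra. So it is basic, and (U1) gives \(A\cong C_J\otimes_{R_J}\C[[w]]\). As \(A\) is finite-dimensional, (U2) shows that every \(n_\beta\) is finite.

Put \(\mathscr B=C_J\otimes_{R_J}\C[[s,w]]\), formed along \(\lambda(w)+sc\). It is the cokernel of a square matrix whose determinant is nonzero modulo \(s\). It is therefore finite free over \(\C[[s]]\) \cite[Lemma~4.2]{Bi}. By (U2) and (U4), its geometric generic fibre is the product of the fibres of \(C_J\) at the zeros of the distinguished polynomials. These fibres are given by (U3).

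Functions on the pulled-back universal target act centrally on \(\mathscr B\), and their image in \(A\) is the image of \(R\). By Theorem~\ref{thm:hh}(ii), the map \(Z(\mathscr B)\to Z(A)\) is surjective. Hence
\[
 h=\dim Z(A)\le\operatorname{rank}Z(\mathscr B)=\NGV=\operatorname{rank}HH_0(\mathscr B)\le\dim HH_0(A)=h .
\]
So \(h=\NGV\) and \(HH_0(\mathscr B)\) is free. A symmetrizing trace of \(A\) therefore lifts to \(\mathscr B\).
\end{proof}

\subsection{Algebra laws with a trace}

Let \(G\) be the group of changes of basis that fix the identity. Let \(\Tr_d\) be the scheme of pairs consisting of a law in \(\Ass_d\) and a linear form vanishing on its commutators.

\begin{proposition}\label{prop:versal}
For every symmetrizing trace \(\tau\) of \(A\), the scheme \(\Tr_d\) is smooth at \((A,\tau)\). Every symmetric deformation of \(A\) over \(B\) is isomorphic to \(\mathscr A\otimes_{B_X}B\) for some local homomorphism \(B_X\to B\).
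\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flat}, the traces of \(\mathscr A\) form a free module. Choose a basis \(\tau_1,\ldots,\tau_h\) of it and a lift \(\widetilde\tau\) of \(\tau\). Put \(B'=B_X\widehat\otimes\widehat\cO_{G,1}[[y_1,\ldots,y_h]]\), which is a power series ring. Take the algebra \(\mathscr A\) with the trace \(\widetilde\tau+\sum_ky_k\tau_k\), and move a basis of it by the universal element of \(G\). This defines a local homomorphism
\[
 \widehat\cO_{\Tr_d,(A,\tau)}\longrightarrow B'.
\]
It is surjective on tangent spaces. Indeed, let \((\phi,\tau')\) be a tangent vector to \(\Tr_d\). By Theorem~\ref{thm:ks}, we can subtract a direction from \(B_X\) to make \(\phi\) a coboundary. We can then subtract a direction from \(G\) to make \(\phi=0\). Now \(\tau'\) is a trace of \(A\), and comes from the variables \(y_k\).

Choose minimal generators \(z_1,\ldots,z_r\) of the maximal ideal of \(\widehat\cO_{\Tr_d,(A,\tau)}\). Their images are part of a coordinate system of \(B'\). So \(\widehat\cO_{\Tr_d,(A,\tau)}=\C[[z_1,\ldots,z_r]]\), and \(B'\) is a power series ring over it.

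Given a symmetric deformation over \(B\), take \(\tau\) to be the reduction of its trace. A basis lifting the fixed basis of \(A\) gives a local map \(\widehat\cO_{\Tr_d,(A,\tau)}\to B\). This map extends to \(B'\), which proves the second assertion.
\end{proof}

\subsection{Uniqueness in type \texorpdfstring{\(cA\)}{cA}}

\begin{lemma}\label{lem:two}
Let \(\mathscr L\) be a finite free \(\C[[t]]\)-algebra whose special fibre is commutative, local and generated by two elements. If \(\mathscr L[t^{-1}]\) surjects onto \(M_k(\C((t)))\), then \(k\le1\).
\end{lemma}

\begin{proof}
Replace \(\mathscr L\) by its image in the matrix algebra. Its special fibre then has dimension \(k^2\) and satisfies the same hypotheses. Let \(\mathfrak n\) be the maximal ideal of this fibre. If \(z\in\mathscr L\) reduces into \(\mathfrak n\), then a power of \(z\) lies in \(t\mathscr L\). So the eigenvalues of the matrix \(z\) have positive valuation, and Cayley--Hamilton gives \(z^k\in t\mathscr L\). Thus every element of \(\mathfrak n\) has zero \(k\)-th power. Polarization gives \(\mathfrak n^k=0\), and hence \(k^2\le k(k+1)/2\).
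\end{proof}

\begin{proposition}\label{prop:typeA}
If \(\Delta\) has type \(A\), then every semisimple geometric generic fibre of a deformation \(\mathscr D\) of \(A\) over \(\C[[t]]\) has the factors and projector ranks of \(\SGV\).
\end{proposition}

\begin{proof}
After a finite extension we may assume that the generic fibre is split. Lift the projectors, and order \(J\) along the diagram. By (U1), \(A/wA=e_J\Pi e_J\). In type \(A\) the algebra \(e_i\Pi e_i\) is generated by one element. Since \(w\) is central, \(e_iAe_i\) is commutative, local and generated by two elements. Lemma~\ref{lem:two}, applied to \(e_i\mathscr De_i\), shows that \(e_i\) has rank at most one on every factor.

For \(i<j<k\), every path from \(i\) to \(k\) passes through \(j\). Nakayama's lemma, applied to \(w\) and then to \(t\), gives \(e_i\mathscr De_k=e_i\mathscr De_j\mathscr De_k\). So the projectors that are nonzero on a given factor form an interval of \(J\). For \(i\le k\), the number of factors whose interval contains \([i,k]\) is \(\dim e_iAe_k\). These numbers determine the multiplicity of every interval, and they depend only on \(A\). The multiplicities therefore agree with those for the family \(\mathscr B\) of Proposition~\ref{prop:existence}.
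\end{proof}

\subsection{Completion of the proof for Gorenstein terminal flops}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{(i).} The assertions on the centre and cocenter follow from Theorem~\ref{thm:hh} and Proposition~\ref{prop:existence}. After a substitution \(s=u^e\), the algebra \(\mathscr B\) is a lattice in \(\SGV\otimes\C((u))\) containing the projectors. Its intersection with \(\SGV\otimes\C[u^{\pm1}]\) is the required polynomial family \cite[Lemma~5.5]{Bi}.

\emph{(ii).} Propositions~\ref{prop:flat} and~\ref{prop:versal} show that the geometric deformations are the symmetric ones.

By (i), the point \(A\) lies on \(Y\), and the cocenter has the same dimension at \(A\) as on the dense orbit. As \(Y\) is reduced, the cocenter is locally free on a neighbourhood \(Y^\circ\) of \(A\) in \(Y\). So every deformation that factors through \(Y\) is symmetric.

It also follows that \(\Tr_d\times_{\Ass_d}Y^\circ\) is a vector bundle over \(Y^\circ\). It is thus an integral locally closed subscheme of \(\Tr_d\), and it passes through \((A,\tau)\) for every symmetrizing trace \(\tau\). Semisimple orbits are open in \(\Ass_d\) \cite[Theorem~2.14]{JS}, so this subscheme contains a nonempty open subset of \(\Tr_d\). Since \(\Tr_d\) is smooth at \((A,\tau)\), the two schemes agree near that point. Hence \(Y\) is smooth at \(A\), and every symmetric deformation factors through \(Y\).

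\emph{(iii).} By (ii) and Theorem~\ref{thm:ks}, the subspace \(T_AY\) has codimension \(\delta\) in the space \(T_A\Ass_d\) of normalized two-cocycles. On the other hand,
\[
 \dim T_A\Ass_d=\dim G-\bigl(d-\dim Z(A)+\dim HH^1(A)\bigr)+\dim HH^2(A),
\]
and \(\dim Y=\dim G-(d-\NGV)\). This proves the displayed equalities.

The variety \(Y\) is an irreducible component of \(\Ass_d\). So \(\Ass_d\) is smooth at \(A\) exactly when \(\delta=0\). In that case \(\Ass_d=Y\) near \(A\), and every deformation is geometric by (ii). If \(\delta>0\), then \(\kappa\) is not surjective, and some first-order deformation is not geometric.

\emph{(iv).} The number of factors is the rank of the \(\C[[t]]\)-module \(HH_0(\mathscr D)\), whose closed fibre has dimension \(\NGV\). This gives the inequality. If equality holds, then \(HH_0(\mathscr D)\) is free. So \(\mathscr D\) is symmetric, and hence geometric.

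Suppose conversely that \(\mathscr D\) is geometric. By Proposition~\ref{prop:versal}, both \(\mathscr D\) and \(\mathscr B\) are pulled back from \(\mathscr A\). Lift the projectors to \(\mathscr A\). Any two systems of lifts in a deformation are conjugate, so we may compute ranks with these. The points of \(\Spec B_X\) whose geometric fibre is semisimple with prescribed factors and projector ranks form an open set \cite[Lemma~5.8]{Bi}. Since \(\Spec B_X\) is irreducible, only one of these sets is nonempty. Thus \(\mathscr D\) has the same generic factors and ranks as \(\mathscr B\). The last assertion follows from (iii) and Proposition~\ref{prop:typeA}.
\end{proof}

\subsection{A flop with two nodes}

Let \(R=\C[u,v,x,y]/(uv-x^4+y^4)\), and let \(X\) be the blowup of the ideal \((u,x^2-y^2)\). Its two charts are \(zv=x^2+y^2\) and \(z'u=x^2-y^2\). The exceptional curve passes through two nodes, so \(\delta=1\). The contraction algebra is
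\[
 A=R/(u,v,x^2-y^2,x^2+y^2)=\C[x,y]/(x^2,y^2).
\]
The K\"unneth formula gives \(\dim HH^1(A)=4\) and \(\dim HH^2(A)=5\), in agreement with Theorem~\ref{thm:general}(iii). The nongeometric direction is given by the quantum plane relation in
\[
 \C[[t]]\langle x,y\rangle/\bigl(x^2,\ y^2,\ xy-(1+t)yx\bigr),
\]
a family that already appears in \cite{Gabriel}. Every trace of it kills \(xy\), so it is not symmetric. Thus \(\Ass_4\) is singular at \(A\), although \(\C^4\) is the only semisimple algebra to which \(A\) deforms.

\section{Consequences for smooth flops}\label{sec:smooth}

Throughout this section \(X\) is smooth, so \(\delta=0\). By Lemmas~\ref{lem:tjurina} and~\ref{lem:colength} and Theorem~\ref{thm:ks}, the map \(\kappa\) is a surjection between two spaces of dimension \(\dim T-h\). It is therefore an isomorphism. Together with Theorem~\ref{thm:general}(iii) and \(h=\NGV\), this proves Theorem~\ref{thm:smooth}(iii). To compare the deformation functors we also need to lift derivations.

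\subsection{Derivations and the deformation functors}

Let \(\mathfrak g\) be the space of infinitesimal automorphisms of the pair \((X,\cN)\). An element of \(\mathfrak g\) is a vector field \(\xi\) together with a first-order operator on \(\cN\) with symbol \(\xi\). Let \(\xi\) itself act on the summand \(\cO_X\) of \(\cP\). Taking commutators gives a derivation \(\nabla\) of \(\cE\) that kills \(e_0\), and hence derivations of \(\Lambda\) and \(A\).

\begin{lemma}\label{lem:derivations}
The map \(\mathfrak g\to\Der(A)\) is surjective.
\end{lemma}

\begin{proof}
Elements with \(\xi=0\) give all inner derivations, because \(\End_X(\cN)\to A\) is surjective. It remains to show that \(\mathfrak g\to HH^1(A)\) has rank at least \(\dim T-h\).

Fix a volume form \(\omega\) on \(X\). Every vector field occurs in \(\mathfrak g\), since \(\Ext^1_X(\cN,\cN)=0\). So \(\xi\mapsto\xi\ip\omega\) induces a surjection \(\mathfrak g\to\sK\).

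Cap product with \(\nabla\) sends \(a_0\otimes a_1\otimes\cdots\otimes a_n\) to \(a_0\nabla(a_1)\otimes a_2\otimes\cdots\otimes a_n\). It commutes with the map \eqref{eq:cech}, with the corner inclusion, and with the quotient \(\Lambda\to A\). On forms it is contraction with \(\xi\). Under Theorem~\ref{thm:hh}(i), the induced map \(HH_1(A)\to HH_0(A)\) is therefore
\[
 \pm\,\xi\ip-\colon H^1(X,\Omega^2_X)\longrightarrow H^1(X,\Omega^1_X).
\]
If \(\nabla\) is inner on \(A\), this map is zero. For every \(v\in\mathbb T^1=H^1(X,\Theta_X)\) we then have, in \(H^1(U,\Omega^1_U)\),
\[
 0=\xi\ip(v\ip\omega)=\pm\,g_v\,\theta\ip(\xi\ip\omega).
\]
By Lemma~\ref{lem:tjurina}, the class of \(\xi\ip\omega\) in \(\sK\cong DT\) is killed by \(\mathfrak c\). The elements killed by \(\mathfrak c\) form a subspace of dimension \(\dim T/\mathfrak c=h\). So the kernel of \(\mathfrak g\to HH^1(A)\) has codimension at least \(\dim T-h\).
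\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(i)]
Every deformation of \(A\) is geometric by Theorem~\ref{thm:general}(iii). For injectivity, let \((X_B,\cN_B)\) and \((X'_B,\cN'_B)\) be deformations over an Artinian base, and let \(\psi\colon A_B\to A'_B\) be an isomorphism of deformations. We show, by induction on the length of \(B\), that \(\psi\) is induced by an isomorphism of pairs.

Let \(B\to\overline B\) be a surjection with one-dimensional kernel. By induction we may identify the two pairs over \(\overline B\) so that \(\psi\) reduces to the identity. The lifts of a given object from \(\overline B\) to \(B\) form a torsor under the tangent space, functorially in the deformation problem \cite[Formal Deformation Theory]{Stacks}. The two pairs thus differ by some \(v\in\mathbb T^1\), and their contraction algebras differ by \(\kappa(v)\). The isomorphism \(\psi\) shows that \(\kappa(v)=0\), so \(v=0\).

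Hence the identification over \(\overline B\) extends to an isomorphism \(\varphi\) over \(B\). The isomorphism of contraction algebras induced by \(\varphi\) differs from \(\psi\) by a derivation of \(A\). By Lemma~\ref{lem:derivations}, we can remove this difference by changing \(\varphi\) by an element of \(\mathfrak g\).
\end{proof}

\subsection{The algebras to which a contraction algebra deforms}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(ii)]
Put \(\mathbb K=\overline{\C((t))}\), and let \(\mathscr D\) be a deformation of \(A\) over \(\C[[t]]\) with \(\mathscr D\otimes\mathbb K\cong A'\otimes\mathbb K\). By (i), it comes from a formal deformation of \(X\). Complete the targets at \(\fm\) and apply Grothendieck's existence theorem. We obtain a projective morphism
\[
 \pi\colon\mathcal X\longrightarrow\Spec\mathcal R,\qquad \mathcal R=\C[[t,x_1,\ldots,x_4]]/(\widetilde F),
\]
with fibres of dimension at most one, and a lift \(\widetilde\cP\) of \(\cP\). This bundle is globally generated and has ample determinant. By formal functions, \(R\pi_*\cO=\cO\), \(H^1(\widetilde\cP^\vee)=0\), and the contraction quotient of \(\End(\widetilde\cP)\) is \(\mathscr D\).

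The scheme \(\mathcal X\) is regular, since the regular Cartier divisor \(t=0\) contains all its closed points. Away from the support of \(\mathscr D\), the projector \(e_0\) is full, so \(\widetilde\cP\) is pulled back from the base. Since \(\det\widetilde\cP\) is ample, \(\pi\) is finite there, and hence an isomorphism.

The support of \(\mathscr D\) is finite over \(\C[[t]]\). After replacing \(t\) by a root at the outset, we may assume that its points with \(t\ne0\) have residue field \(\C((t))\). Centre coordinates \(y_1,\ldots,y_4\) at the \(j\)-th such point, and put \(R_j=\mathbb K[[y_1,\ldots,y_4]]/(\widetilde F)\). Then
\[
 \mathscr D\otimes\mathbb K\cong\prod_j\mathscr D\otimes_{\mathcal R}R_j .
\]
The map \(\mathcal R\to R_j\) is regular, because \(\mathcal R\) is excellent and the characteristic is zero. So \(\mathcal X\otimes_{\mathcal R}R_j\) is a small resolution of the three-dimensional hypersurface \(\Spec R_j\), that is, a smooth flopping contraction over \(\mathbb K\). By \cite[Proposition~3.2.7]{VdB}, the pullback of \(\widetilde\cP\) is a projective generator of the perverse heart. It therefore has the same indecomposable summands as the basic generator. Thus \(\mathscr D\otimes_{\mathcal R}R_j\) is Morita equivalent to the contraction algebra of this flop.

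Finally, \(A'\) is defined over a finitely generated subfield \(k_0\subset\C\). The fields \(\mathbb K\) and \(\C\) are algebraically closed of the same transcendence degree over \(k_0\), so they are isomorphic over \(k_0\). Such an isomorphism carries \(A'\otimes\mathbb K\) to \(A'\), and carries the flops above to complex flops.
\end{proof}

\end{document}
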